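# Poincaré 3-complexes with virtually free fundamental group: a short proof and a correction of Hillman's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short classification of the virtually free fundamental groups of indecomposable $PD_3$-complexes. One exact sequence yields periodicity, orientability and realization. The proof uses neither Crisp's centralizer theorem, nor the classification of finite groups with periodic cohomology, nor Fox calculus. It also shows that the edge group $\mathbb Z/6$ occurs. That case is left open in the journal version of Hillman's paper and is wrongly excluded in the arXiv version.

## 1. Results

$PD_3$-complexes are finitely dominated, as in [W]. Such a complex is *indecomposable* if it is not a nontrivial connected sum. A graph of groups is *reduced* if the group of each edge with distinct endpoints is a proper subgroup of both vertex groups. A finite group $G$ is *4-periodic* if its cohomological period divides 4, that is, if $H^4(G;\mathbb Z)\cong\mathbb Z/|G|$. We write $D_{2m}$ for the dihedral group of order $2m$.

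**Theorem 1.** *Let $X$ be an indecomposable $PD_3$-complex. Suppose that $\pi=\pi_1X$ is the fundamental group of a reduced finite graph of finite groups, with underlying graph $\Gamma$, and that $\pi$ is neither $\mathbb Z$ nor $\mathbb Z\times\mathbb Z/2$. Then $X$ is orientable, $\Gamma$ is a tree, the vertex groups are 4-periodic, and one of the following holds.*

**(I)** *All edge groups are $\mathbb Z/2$, and all but at most one of the vertex groups are dihedral of twice odd order.*

**(II)** *One edge has group $\mathbb Z/6$. Its endpoints have groups $SL_2(3)$ and $\mathbb Z/3\times D_{2m}$, with $m>1$ prime to $6$. All other edge groups are $\mathbb Z/2$, and all other vertex groups are dihedral of twice odd order.*

*Conversely, the fundamental group of every reduced finite tree of 4-periodic groups of type (I) or (II) is realized by an indecomposable orientable $PD_3$-complex.*

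The proof also gives an intrinsic criterion.

**Theorem 2.** *A finitely generated virtually free group $\pi$ is the fundamental group of an orientable $PD_3$-complex if and only if*

$(\ast)$ *every finite subgroup of $\pi$ is 4-periodic and acts freely on the space of ends of $\pi$.*

### Previous results

Crisp [C] proved that an indecomposable orientable $PD_3$-complex is aspherical or has virtually free fundamental group, and that its nontrivial torsion elements have finite centralizers.

The best previous classification is Hillman's [H2]; see also [H4, Chapters 6 and 7]. Under the hypotheses of Theorem 1, he proved that $X$ is orientable, that $\Gamma$ is a tree of 4-periodic groups, and that either (I) holds or there is one exceptional edge group $\mathbb Z/6$. He realized all groups of type (I). Whether the exception occurs is left open in [H2] and asked again in [H3, §4]. I know of no earlier answer, though I have not checked the second edition of [H4].

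The arXiv version [H1] states Theorem 1 with case (II) deleted. **That statement is false**, since Theorem 1 realizes
$$SL_2(3)*_{\mathbb Z/6}(\mathbb Z/3\times D_{10}).$$
Section 8 locates the error. Theorem 1 contains the journal theorem in full, and shows that the groups of type (II) are exactly the exceptions to the arXiv statement.

### What is new

The new results are the exact form and the realization of type (II), and the sufficiency of $(\ast)$.

The proof is also simpler. Hillman uses Crisp's centralizer theorem, the Suzuki–Zassenhaus classification and repeated passage to finite covers. He makes separate computations with Fox matrices to bound the period, to exclude nonorientable examples and to construct examples. Here these are replaced by the sequence (1) below and one elementary lemma on finite groups. We keep his idea of constraining edge groups by the finiteness of normalizers.

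### Results used

Let $\pi$ be finitely presented, let $\Lambda=\mathbb Z\pi$, and let $I$ be the augmentation ideal. Let $\widetilde K$ be the universal cover of a finite presentation complex. Its finitely supported cellular cochains form a complex $F^0\to F^1\to F^2$ of finitely generated free $\Lambda$-modules, dual to the cellular chain complex. Put
$$J=\operatorname{coker}(F^1\to F^2).$$
Like Hillman, we start from two general theorems of Turaev [T].

**(T1)** If the fundamental group of a $PD_3$-complex is a nontrivial free product, then the complex is a nontrivial connected sum.

**(T2)** There is a $PD_3$-complex with group $\pi$ and orientation character $w:\pi\to\{\pm1\}$ if and only if $J\oplus Q\cong(I\otimes\mathbb Z^w)\oplus Q'$ for some finitely generated projective $\Lambda$-modules $Q,Q'$.

The twist in (T2) is often placed on $J$; tensoring with $\mathbb Z^w$ passes between the two forms.

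We also use Bass–Serre theory, its Mayer–Vietoris sequence [B, VII.9], and these textbook facts about a finite group $G$.

- If $G$ is 4-periodic, the generators of $H^4(G;\mathbb Z)$ are the units of degree 4 in the Tate cohomology ring. Hence subgroups of $G$ are 4-periodic, and restriction is onto in degree 4. The Sylow subgroups of $G$ are cyclic or generalized quaternion [B, VI.9].
- A cohomologically trivial $G$-module that is free over $\mathbb Z$ is projective [B, VI.8].
- If a Sylow $p$-subgroup is central in its normalizer, then $G$ has a normal $p$-complement (Burnside).

## 2. The exact sequence

From now on $\pi$ is the fundamental group of a reduced finite graph of finite groups. Every finitely generated virtually free group has this form. Let $T$ be the Bass–Serre tree, so that $\Gamma=T/\pi$, and write $G_x$ for the stabilizer of a vertex or edge $x$.

The group $\pi$ acts properly and cocompactly on both $T$ and $\widetilde K$, so they have the same compact $\pi$-space of ends $E$. It is empty if $\pi$ is finite. A finite subgroup $Q$ has a nonempty fixed tree $T^Q$. Since $T$ is locally finite, $Q$ fixes an end if and only if $T^Q$ is infinite.

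Let $A$ be the module of all integer-valued functions on the vertices of $\widetilde K$ whose coboundary has finite support. Since $\widetilde K$ is simply connected, the sequence
$$0\to\mathbb Z\to A\to F^1\to F^2\to J\to0\tag{1}$$
is exact.

Write $\mathcal C(Y)$ for the locally constant integer-valued functions on $Y$. The next lemma is the localization principle of Smith theory; compare [TV, §3].

**Lemma 3.** *Let $G\le\pi$ be finite, and let $S\subseteq E$ be the set of ends with nontrivial stabilizer in $G$. Then $\widehat H^*(G;A)\cong\widehat H^*(G;\mathcal C(S))$.*

*Proof.* A function in $A$ is constant on each component of the 1-skeleton with finitely many edges removed, so it defines a locally constant function on $E$. This gives the usual isomorphism $A/F^0\cong\mathcal C(E)$. As $F^0$ is free, we may replace $A$ by $\mathcal C(E)$.

The set $S$ is closed, so restriction $\mathcal C(E)\to\mathcal C(S)$ is onto. Its kernel is the directed union of the modules $\mathcal C(U)$, where $U\subseteq E\setminus S$ is compact, open and $G$-invariant.

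Since $G$ fixes a vertex of $T$, it preserves the visual ultrametric on $E$ based there. It acts freely on the compact set $U$, so it freely permutes the balls of any sufficiently small radius in $U$. Thus $\mathcal C(U)$ is a directed union of free $\mathbb ZG$-modules. Tate cohomology commutes with direct limits, so it vanishes on the kernel. ∎

## 3. Consequences of duality

Testing duality on finite subgroups goes back to [H0] and [C]. Part (a) below is a form of Crisp's theorem for virtually free groups.

**Proposition 4.** *Suppose that $\pi$ is the group of a $PD_3$-complex with orientation character $w$.*

(a) *An element $g$ of prime order fixes no end if $w(g)=1$, and exactly two ends if $w(g)=-1$.*

(b) *A finite subgroup of $\ker w$ acts freely on $E$ and is 4-periodic.*

(c) *A finite subgroup not contained in $\ker w$ has order 2.*

*Proof.* Let $G$ and $S$ be as in Lemma 3, and put $M=\mathcal C(S)$. Dimension shifting, (1) and (T2) give
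$$\widehat H^i(G;A/\mathbb Z)\cong\widehat H^{i-2}(G;J)\cong\widehat H^{i-2}(G;I\otimes\mathbb Z^w)\cong\widehat H^{i-3}(G;\mathbb Z^w).$$
So the long exact sequence of $0\to\mathbb Z\to A\to A/\mathbb Z\to0$ contains
$$H^3(G;M)\to\widehat H^0(G;\mathbb Z^w)\to H^4(G;\mathbb Z)\to H^4(G;M)\to H^1(G;\mathbb Z^w)\to H^5(G;\mathbb Z).\tag{2}$$

(a) Let $G=\langle g\rangle$ have prime order $p$. It acts trivially on the torsion-free group $M$. So the outer terms of (2) vanish, and $H^4(G;M)=M/pM$ is the group of locally constant functions $S\to\mathbb Z/p$. If $w(g)=1$, then (2) reads
$$0\to\mathbb Z/p\to\mathbb Z/p\to M/pM\to0,$$
so $S$ is empty. If $w(g)=-1$, then $p=2$ and (2) reads
$$0\to\mathbb Z/2\to M/2M\to\mathbb Z/2\to0,$$
so $|S|=2$.

(b) By (a), $S$ is empty. Hence (2) gives $H^4(G;\mathbb Z)\cong\widehat H^0(G;\mathbb Z)=\mathbb Z/|G|$.

(c) Let $G$ be such a subgroup. By (b), the stabilizer of each point of $S$ is generated by an orientation-reversing involution. There are at most $|G|/2$ such involutions, and each fixes two ends. So $|S|\le|G|$, and $S$ has at most two orbits, each of size $|G|/2$. Since $\widehat H^0(G;\mathbb Z^w)=0$, sequence (2) and Shapiro's lemma show that
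$$H^4(G;\mathbb Z)\text{ embeds in }(\mathbb Z/2)^2.$$

Applied to cyclic groups, this shows that every orientation-reversing element of finite order is an involution. If $|G|>2$, choose $t\in G\setminus\ker w$ and $x\in G\cap\ker w$ of prime order $p$. Then $t$ and $tx$ are involutions, so $\langle t,x\rangle\cong D_{2p}$. But $H^4(D_{2p};\mathbb Z)$ is $\mathbb Z/2p$ for odd $p$ and $(\mathbb Z/2)^3$ for $p=2$. Neither embeds in $(\mathbb Z/2)^2$. ∎

## 4. Finite 4-periodic groups

Each nontrivial Sylow subgroup of a 4-periodic group has just one subgroup of prime order. So subgroups of the same prime order are conjugate, and distinct involutions never commute.

The following facts can be read from the classical lists (see [M]). We prove them directly.

**Lemma 5.** *Let $G$ be 4-periodic, and write $C(\cdot)$ and $N(\cdot)$ for centralizers and normalizers in $G$.*

(a) *An element normalizing a cyclic subgroup of odd prime-power order centralizes or inverts it.*

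(b) *If $P\le G$ has odd prime order $p$ and $N(P)=C(P)$, then $G$ has a normal $p$-complement. If also $C(P)\ne G$, then $p=3$, $[G:C(P)]=4$, and $G$ contains $SL_2(3)$.*

(c) *If $4\nmid|G|$, then $G$ is $\mathbb Z/d$ or $\mathbb Z/d\times D_{2m}$, with $d,m\ge1$ odd and coprime. In particular, its subgroups of odd order are characteristic.*

(d) *If $4$ divides $|G|$, then $G$ has a unique involution.*

*Proof.* (a) The automorphism $x\mapsto x^r$ of $\mathbb Z/n$ acts on $H^4(\mathbb Z/n;\mathbb Z)$ by $r^2$. If it is induced by conjugation in $G$, it fixes the image of restriction, which is the whole group. So $r^2\equiv1\pmod n$. For an odd prime power $n$, this forces $r\equiv\pm1$.

(b) The normalizer of a Sylow $p$-subgroup containing $P$ centralizes $P$, so by (a) it centralizes that Sylow subgroup. Burnside's theorem gives the complement.

For each prime $q\ne p$, the Sylow $q$-subgroups lie in this complement. Their number is therefore prime to $p$, and $P$ normalizes one of them, say $S_q$. For odd $q$ it centralizes $S_q$, by (a). Also $C(P)$ contains a Sylow $p$-subgroup. So $[G:C(P)]$ is a power of 2, and if $C(P)\neq G$ then $P$ acts nontrivially on $S_2$.

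Among cyclic and generalized quaternion 2-groups, only $Q_8$ has an automorphism of odd prime order, and that order is 3. Hence $p=3$, $S_2\cong Q_8$ and $S_2P\cong SL_2(3)$. Finally, $S_2\cap C(P)$ has order 2, so $[G:C(P)]=4$.

(c) If $|G|$ is odd, (a) and (b) give a normal $p$-complement for every $p$. So $G$ is nilpotent, and hence cyclic. If $|G|$ is twice an odd number, the sign of the regular permutation representation gives a subgroup of index 2. That subgroup is cyclic, and we apply (a) to its Sylow subgroups.

(d) Let $G$ be a counterexample of least order, and let $s\neq t$ be any two involutions. The dihedral group $\langle s,t\rangle$ contains no Klein four-group, so it has a subgroup $P$ of odd prime order $p$ inverted by $t$.

The group $C(P)$ has odd order. Otherwise it would contain an odd number of involutions, and $t$, which normalizes $C(P)$ but is not in it, would commute with one of them. So $C(P)$ is cyclic by (c), and $|N(P)|=2|C(P)|$ by (a).

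We claim that $C(s)\cap C(t)=1$. If not, it contains a subgroup $Q$ of prime order $q$, necessarily odd. If $N(Q)=C(Q)$, the normal $q$-complement is a smaller counterexample. So $[N(Q):C(Q)]=2$, and 4 divides $|N(Q)|$. The proper subgroup $C(Q)$ contains $s$ and $t$, so its order is not divisible by 4, by minimality. By (c), $P$ is characteristic in $C(Q)$. Thus $N(Q)\le N(P)$, although $4\nmid|N(P)|$. This proves the claim.

Now count elements. There are $[G:C(t)]$ involutions. Their centralizers meet trivially in pairs and have order $|C(t)|\ge4$. So at least $\frac34|G|$ elements commute with an involution.

On the other hand, $P$ has $|G|/(2|C(P)|)$ conjugates $P'$. At least two thirds of the elements $g$ of the cyclic group $C(P')$ satisfy $P'\le\langle g\rangle$, and such a $g$ determines $P'$. This gives at least $\frac13|G|$ elements. None commutes with an involution, since $C(g)\le C(P')$. But $\frac34+\frac13>1$. ∎

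## 5. The graph of groups

**Proposition 6.** *If $\pi$ satisfies $(\ast)$ and all edge groups are nontrivial, then $\Gamma$ is a tree of type (I) or (II).*

*Proof.* We may assume that $\Gamma$ has an edge. If $Q\le\pi$ is finite and nontrivial, then $T^Q$ is finite. So $N_\pi(Q)$ is finite and fixes a vertex of $T^Q$. It follows that, for an edge $e$ of $T$ with endpoints $u,v$,
$$1\ne Q\le G_e\quad\Longrightarrow\quad N_{G_u}(Q)\le G_e\ \text{ or }\ N_{G_v}(Q)\le G_e.\tag{3}$$
Indeed, the normalizer at the endpoint farther from the fixed vertex must fix $e$.

Moreover, $G_e$ is a proper subgroup of both $G_u$ and $G_v$. Otherwise reducedness gives $v=gu$ for some $g\in\pi$, and then $G_u=G_e=G_v$. So $g$ normalizes $G_e$, and hence fixes a vertex. But an automorphism of a tree that fixes a vertex moves every vertex an even distance.

*Step 1: a single edge.* Write $H=G_e$, $U=G_u$, $V=G_v$, and suppose that $|H|>2$. If 4 divided $|H|$, its involution would be central in both $U$ and $V$ by Lemma 5(d), contrary to (3). So $H$ has a normal subgroup $P$ of odd prime order, by Lemma 5(c). By (3) we may assume that $N_V(P)=H$.

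Since $P$ is not normal in $V$, Lemma 5(c,d) shows that $V$ has a unique involution $z$. Thus $H$ has at most one involution, and is cyclic by Lemma 5(c). Now Lemma 5(b) applies to $V$. It shows that $|P|=3$, that $[V:H]=4$, and that $V$ contains $SL_2(3)$.

As $z$ is central in $V$, it lies in $N_V(P)=H$, and (3) gives $C_U(z)=H\ne U$. By Lemma 5(c,d),
$$U\cong\mathbb Z/d\times D_{2m},\qquad H=\mathbb Z/d\times\langle z\rangle,$$
with $d,m$ odd and coprime and $m>1$.

The kernel of the action of $V$ on $V/H$ lies in the cyclic group $H$. Its odd part is therefore normal in both $U$ and $V$, and is trivial by (3). So $\mathbb Z/d$ acts faithfully on four points, and $d=3$. We have shown that every edge group is $\mathbb Z/2$ or $\mathbb Z/6$, and that in the second case its endpoints have the groups listed in (II).

*Step 2: $\Gamma$ is a tree.* Every vertex or edge stabilizer has exactly one conjugacy class of involutions. As $T$ is connected, all involutions of $\pi$ are conjugate. Fix one of them, $z$, and put $C=C_\pi(z)$. Then $T^z$ maps onto $\Gamma$.

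If a vertex or edge $x$ and its translate $gx$ both lie in $T^z$, then $g^{-1}zg=hzh^{-1}$ for some $h\in G_x$. So $gh\in C$ and $ghx=gx$. Hence $\Gamma=T^z/C$. Since $C$ fixes a vertex $v_0$ of $T^z$, this quotient is a tree. Take the image of $v_0$ as its root.

*Step 3: the vertex groups.* Let $v\ne v_0$ be a vertex of $T^z$, and let $e$ be its edge towards $v_0$. Then $C_{G_v}(z)$ fixes $e$, and so equals the abelian group $G_e$. In particular, $z$ is not central in $G_v$. By Lemma 5(c,d), $G_v\cong\mathbb Z/d\times D_{2m}$ with $m$ odd and $|G_e|=2d$.

Thus a nonroot vertex has dihedral group unless its edge towards the root has group $\mathbb Z/6$. If there is no such edge, (I) holds.

An edge with group $\mathbb Z/6$ has an endpoint with group $SL_2(3)$, which must be the root. Suppose that $\Gamma$ has two such edges. By Sylow's theorem they lift to edges at $v_0$ whose stabilizers contain the same subgroup $P$ of order 3. Their other endpoints $u_1\ne u_2$ have stabilizers contained in $N_\pi(P)$, which fixes a vertex. But $G_{u_i}$ fixes only $u_i$, since edge stabilizers are proper subgroups. So there is just one such edge, and (II) holds. ∎

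## 6. Realization

We now use (1) in the other direction.

**Proposition 7.** *If $\pi$ satisfies $(\ast)$ and $\Gamma$ is a tree, then $\pi$ is the fundamental group of an orientable $PD_3$-complex.*

*Proof.* We first record two properties of $J$.

*It is free over $\mathbb Z$.* Being finitely generated and virtually free, $\pi$ is of type $FP_\infty$ and has $H^2(\pi;\Lambda)=0$. Extend the chain complex of $\widetilde K$ to a resolution by finitely generated free modules, and dualize. This embeds $J$ in a free module $F^3$.

*It satisfies $\operatorname{Ext}^1_\Lambda(J,\Lambda)=0$.* A homomorphism $\operatorname{im}(F^1\to F^2)\to\Lambda$ is a functional on $F^1$ vanishing on the image of $F^0$. It is therefore evaluation on a 1-cycle of $\widetilde K$. That cycle bounds a 2-chain, and evaluation on this chain extends the homomorphism to $F^2$.

Now choose generators of $H^4(-;\mathbb Z)$ for the vertex groups of $\Gamma$ that agree on the edge groups. This can be done by working outwards along the tree, since a surjection of finite cyclic groups maps the set of generators onto the set of generators. By Mayer–Vietoris, they come from a class $\varepsilon\in H^4(\pi;\mathbb Z)$. Every finite subgroup $G$ is conjugate into a vertex group, so $\varepsilon|_G$ is a unit in $\widehat H^*(G;\mathbb Z)$.

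By $(\ast)$ and Lemma 3, the middle terms $A,F^1,F^2$ of (1) are cohomologically trivial over every finite subgroup. By Mayer–Vietoris, their cohomology over $\pi$ vanishes in degrees at least 2. So the threefold connecting homomorphism of (1),
$$H^1(\pi;J)\to H^4(\pi;\mathbb Z),$$
is onto. Lift $\varepsilon$ to a class in $H^1(\pi;J)=\operatorname{Ext}^1_\Lambda(\mathbb Z,J)$, represented by an extension
$$0\to J\to L\to\mathbb Z\to0.\tag{4}$$
The module $L$ is finitely presented over $\Lambda$ and free over $\mathbb Z$, since $J$ and $\mathbb Z$ are.

For a finite subgroup $G$, consider the connecting homomorphisms of (4) and (1):
$$\widehat H^i(G;\mathbb Z)\longrightarrow\widehat H^{i+1}(G;J)\xrightarrow{\ \cong\ }\widehat H^{i+4}(G;\mathbb Z).$$
Up to sign, their composite is cup product with $\varepsilon|_G$. Hence the first map is an isomorphism for every $i$, and $\widehat H^*(G;L)=0$. This holds for all finite subgroups, so $L$ is projective over each of them.

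Tensor the augmented cellular chain complex of $T$ with $L$:
$$0\to C_1(T)\otimes L\to C_0(T)\otimes L\to L\to0.$$
The first two terms are sums of modules $\Lambda\otimes_{\mathbb ZG_x}L$, so they are projective. Thus $L$ has projective dimension at most 1, and the kernel $Q$ of a surjection $\Lambda^n\to L$ is finitely generated and projective.

The kernel of the composite $\Lambda^n\to L\to\mathbb Z$ is an extension of $J$ by $Q$. It splits, because $\operatorname{Ext}^1_\Lambda(J,Q)=0$. Schanuel's lemma now gives
$$J\oplus Q\oplus\Lambda\cong I\oplus\Lambda^n,$$
and (T2) completes the proof. ∎

## 7. Proofs of the theorems

**Theorem 1: necessity.** In a reduced graph of groups, a trivial edge group makes $\pi$ infinite cyclic or a nontrivial free product. So all edge groups are nontrivial, by (T1).

Suppose that some vertex stabilizer is not contained in $\ker w$. By Proposition 4(c), it is $\langle t\rangle$ for an orientation-reversing involution $t$. All adjacent edges are fixed by $t$, so all adjacent vertices also have stabilizer $\langle t\rangle$, again by 4(c). Hence every stabilizer is $\langle t\rangle$.

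It follows that $\pi=\ker w\times\langle t\rangle$, and that $\ker w$ acts freely on $T$ and is free. Since $t$ fixes every end, there are exactly two ends, by 4(a). So $\pi\cong\mathbb Z\times\mathbb Z/2$, which was excluded.

Thus all finite subgroups lie in $\ker w$, and $(\ast)$ holds by 4(b). Proposition 6 shows that $\Gamma$ is a tree of type (I) or (II). In particular the vertex groups generate $\pi$, so $w$ is trivial.

**Theorem 1: converse.** The groups named in (I) and (II) are 4-periodic. Indeed, $H^4(\mathbb Z/d\times D_{2m};\mathbb Z)\cong\mathbb Z/2dm$ for odd coprime $d,m$, and $SL_2(3)$ is a subgroup of $S^3$. Every finite subgroup of $\pi$ is conjugate into a vertex group. So, by Proposition 7, it suffices for realization to show that no element $g$ of prime order fixes an infinite ray in $T$.

Root $\Gamma$ at the possibly nondihedral vertex in type (I), and at the $SL_2(3)$ vertex in type (II).

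Suppose that $g$ has order 2. The image of a fixed ray is an infinite path in the finite tree $\Gamma$, so somewhere it turns from moving away from the root to moving towards it. There it enters and leaves a nonroot vertex $v$ along the edge $e$ towards the root. Hence an involution of $G_v$ fixes two points of $G_v/G_e$. But this involution acts as a reflection on the vertices of an $m$-gon with $m$ odd, and fixes only one.

Suppose that $g$ has odd order. Then a fixed ray lies entirely over the $\mathbb Z/6$ edge. So an element of order 3 in $SL_2(3)$ fixes two points of $SL_2(3)/(\mathbb Z/6)\cong\mathbb P^1(\mathbb F_3)$. But it fixes only one.

Finally, the resulting complex is indecomposable, by an argument credited to Groves in [H1]. In the tree of a free product decomposition of $\pi$, each nontrivial finite subgroup fixes exactly one vertex. Adjacent vertex groups of $\Gamma$ meet nontrivially, so they all fix the same vertex. They generate $\pi$, so the decomposition is trivial. ∎

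**Theorem 2.** Necessity is Proposition 4(b). Conversely, assume $(\ast)$ and delete the edges of $\Gamma$ with trivial group. Then $\pi$ is the free product of a free group and the groups of the remaining components. Each component inherits $(\ast)$, since its Bass–Serre tree is a subtree of $T$. So each is realized, by Propositions 6 and 7. Take the connected sum [W] of these complexes and of copies of $S^1\times S^2$. ∎

## 8. The error in the arXiv version

Put $V=SL_2(3)$, $H=\mathbb Z/6$, $U=\mathbb Z/3\times D_{10}$ and $\pi=V*_HU$. By Theorem 1, $\pi$ is the group of an indecomposable orientable $PD_3$-complex. It has no decomposition of type (I), since $V$ and $U$ are nonisomorphic maximal finite subgroups and neither is dihedral.

The proof of [H1, Theorem 5.2] excludes this group by passing to a subgroup of index 4 that is said to have four edge groups of order 6. Consider the relevant subgroup, the preimage of $H$ under the retraction $\pi\to V$ that kills $\mathbb Z/5$. The edges of its graph of groups correspond to the *double* cosets $HgH$ in $V$, and have groups $H\cap gHg^{-1}$. There are two such edges, with groups of orders 6 and 2. The subgroup is therefore $U*_{\mathbb Z/2}D_{10}$. This has type (I), so there is no contradiction.
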